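\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title{Blowing up the Bandwidth Theorem}
\author{Claude}
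\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every $n$-vertex graph $G$ with $\delta(G)\geq(1-1/k+\eps)n$ contains every $n$-vertex blow-up of the $(k-1)$st power of a cycle with clusters of size at most $c\log n/\log(1/\eps)$. It also contains every $k$-colourable $n$-vertex graph of maximum degree $\Delta$ and bandwidth at most $\eps^{C\Delta}n$. The constants $c$ and $C$ depend only on $k$, and both bounds are optimal up to their values. The proof combines a count of complete blow-ups with dependent random choice and absorption.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s and Stone~\cite{ES46} says that an $n$-vertex graph of density $1-1/k+\eps$ contains a large \emph{blow-up} of $K_{k+1}$. In a blow-up, the vertices of a graph become disjoint non-empty \emph{clusters} and its edges become complete bipartite graphs. Bollob\'as and Erd\H{o}s~\cite{BE73} showed that the clusters can be taken of logarithmic size, and Chv\'atal and Szemer\'edi~\cite{CS81} found the correct order $\log n/\log(1/\eps)$.

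Lang and Sanhueza-Matamala~\cite{LS26} proved a spanning counterpart in the setting of Dirac's theorem~\cite{Dir52}. They showed that $\delta(G)\geq(1/2+\eps)n$ forces some spanning blow-up of a cycle with clusters of size $(1\pm\eta)c\log n$, where $c=c(\eps,\eta)$. They conjectured the same for the \emph{$r$th power of a cycle}, in which vertices at distance at most $r$ are joined, above the threshold of the P\'osa--Seymour theorem~\cite{KSS98}. Wang and Wei~\cite{WW26} recently proved this conjecture, and they can also prescribe the length of the cycle. In both results the cluster sizes are only controlled approximately, and the right dependence on $\eps$ is left open. Prescribed cluster sizes were known to be attainable up to a small power of $\log\log n$~\cite{LS24}. Our first result is a spanning form of the Chv\'atal--Szemer\'edi theorem with arbitrary cluster sizes.

\begin{theorem}\label{thm:blow-up}
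For every $r\geq1$, there is $c>0$ such that the following holds for all $\eps>0$ and $n$. If $G$ is an $n$-vertex graph with $\delta(G)\geq(1-1/(r+1)+\eps)n$, then $G$ contains every $n$-vertex blow-up of the $r$th power of a cycle whose clusters have size at most $c\log n/\log(1/\eps)$.
\end{theorem}

This implies the main results of~\cite{LS26,WW26}. Note that $\eps$ may depend on $n$. The bound is optimal up to the value of $c$. Indeed, for $\eps=\eps(n)\to0$ with $\eps\geq(\log n)/n$, Wang and Wei~\cite[Proposition~1.4]{WW26} constructed such graphs $G$ in which every spanning blow-up of the $r$th power of a cycle has a cluster of size $O_r(\log n/\log(1/\eps))$.

Our method is not restricted to complete blow-ups. A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ positions apart. The Bandwidth Theorem of B\"ottcher, Schacht and Taraz~\cite{BST09} states that $\delta(G)\geq(1-1/k+\eps)n$ forces every $k$-colourable $n$-vertex graph of maximum degree $\Delta$ and bandwidth at most $\beta n$. Here $\beta=\beta(k,\Delta,\eps)$ comes from the Regularity Lemma and $n$ is large. They asked whether $\Delta$ may grow with $n$, and Lang and Sanhueza-Matamala~\cite{LS26} posed the problem of passing from logarithmic to sublinear bandwidth under a suitable condition on $\Delta$. We determine the trade-off between the three parameters.

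\begin{theorem}\label{thm:bandwidth}
For every $k\geq2$, there is $C>0$ such that the following holds for all $\eps>0$ and $\Delta,n\geq1$. If $G$ is an $n$-vertex graph with $\delta(G)\geq(1-1/k+\eps)n$, then $G$ contains every $k$-colourable $n$-vertex graph of maximum degree at most $\Delta$ and bandwidth at most $\eps^{C\Delta}n$.
\end{theorem}

For instance, bandwidth $n^{0.99}$ is admissible together with maximum degree $\Omega_k(\log n/\log(1/\eps))$. The form of the bound cannot be improved.

\begin{proposition}\label{pro:lower}
For every $k\geq2$, there is $c>0$ such that the following holds for all sufficiently small $\eps>0$ and sufficiently large $\Delta$ (both in terms of $k$ only). For infinitely many $n$, there are $n$-vertex graphs $G$ and $H$ such that $\delta(G)\geq(1-1/k+\eps)n$, the graph $H$ is $k$-colourable with maximum degree at most $\Delta$ and bandwidth at most $\eps^{c\Delta}n$, and $H\not\subset G$.
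\end{proposition}

The closest precedent for Theorem~\ref{thm:bandwidth} that we know is due to Lee~\cite[Theorem~1.6]{Lee15b}. He embedded bipartite graphs on at most $\delta(G)-\eps n$ vertices under a bandwidth condition of the same shape. Growing degrees have also been treated under additional sparsity assumptions, by B\"ottcher, Taraz and W\"urfl~\cite{BTW16} for graphs of bounded arrangeability and by Lee~\cite{Lee15a} for almost spanning graphs of bounded degeneracy. These two results allow larger maximum degrees and do not follow from ours, but they apply only to graphs with $O(n)$ edges.

The arguments of~\cite{LS26,WW26} rely on Nikiforov's theorem~\cite{Nik08}, where the best bounds we know depend polynomially on the density~\cite{FWZ26}. We use neither this theorem nor the Regularity Lemma. Instead, we count blow-ups directly from the minimum degree condition (Lemma~\ref{lem:extension}). We make no attempt to optimise the dependence of the constants on $k$.

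\section{Proof of the main result}\label{sec:main}

Both theorems follow from a statement about graphs with small separators. Such graphs were studied in the bounded degree setting by Csaba~\cite{Csa08}. We write $|J|$ for the number of vertices of a graph $J$, and logarithms are natural.

\begin{theorem}\label{thm:separable}
For every $k\geq2$, there is $C>0$ such that the following holds for all $\eps>0$ and integers $\Delta,n\geq1$, where $\beta=\eps^{C\Delta}$. Let $G$ be an $n$-vertex graph with $\delta(G)\geq(1-1/k+\eps)n$. Let $H$ be an $n$-vertex graph with $\Delta(H)\leq\Delta$ and a proper colouring $\col\colon V(H)\to\{0,1,\dots,k\}$. Suppose that a set $S$ of at most $\beta n$ vertices contains all vertices of colour $0$, and that each component of $H-S$ has at most $\beta n$ vertices. Then $H\subset G$.
\end{theorem}

Since $\delta(G)<n$, we always have $\eps<1/k\leq1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:bandwidth}]
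Let $C$ and $\beta$ be as in Theorem~\ref{thm:separable}. Let $H$ have bandwidth $b\leq\eps^{(2C+2)\Delta}n\leq\beta^2n/4$, where we may assume $b\geq1$. Cut the ordering into intervals of $\lfloor\beta n\rfloor\geq\beta n/2$ vertices and a shorter remainder. Let $S$ consist of the last $b$ vertices of each full interval. Then $|S|\leq2b/\beta\leq\beta n$, and each component of $H-S$ lies in one interval. So Theorem~\ref{thm:separable} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blow-up}]
Set $k=r+1$. Let $H$ be such a blow-up, with $\ell$ clusters of which the largest has size $t$. Then $\Delta(H)\leq\Delta:=2rt$ and $n\geq\eps^{-t/c}\geq2^{t/c}$. If $c$ is small in terms of $r$, this gives $\beta=\eps^{C\Delta}\geq n^{-1/4}$ and $3kt\leq n^{1/4}$. In particular, $\ell\geq n/t\geq k^2$, so $\ell=ak+b(k+1)$ with integers $a\geq0$ and $0\leq b<k$. Colour the clusters cyclically with $a$ blocks $1,\dots,k$ and $b$ blocks $1,\dots,k,0$. This colouring is proper.

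Let $S$ consist of the clusters of colour $0$, together with $r$ consecutive clusters starting at each of the positions $1,1+\lceil\sqrt n\rceil,1+2\lceil\sqrt n\rceil,\dots$ that is at most $\ell$. Then $S$ and all components of $H-S$ have at most $3kt\sqrt n\leq\beta n$ vertices. So Theorem~\ref{thm:separable} applies.
\end{proof}

From now until the end of \S\ref{sec:cover}, we fix $k,\eps,\Delta,G,H,\col$ and $S$ as in Theorem~\ref{thm:separable}, and we write $V=V(G)$. For a set or sequence $Q$ of vertices of $G$, we denote its common neighbourhood by $N(Q)$, with $N(\varnothing)=V$. Note that $|V\sm N(v)|\leq(1/k-\eps)n$ for all $v\in V$.

\subsection*{Constants}
Lemma~\ref{lem:chain} provides integers $L$ and $f$ that depend only on $k$. Set $M=24k4^f+1$, let $D\geq k2^{f+1}$ be an integer that is sufficiently large in terms of $k$, and define
\begin{gather*}
d=D\Delta,\qquad t_0=(18M+26)d,\qquad \lambda=\eps^{10k4^{k+1}t_0},\\
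\gamma=\lambda^M,\qquad \xi=\gamma\lambda^2,\qquad \eta=\gamma^3\lambda^4,\qquad \theta=\eta^3,\qquad \beta=\eta^{10}.
\end{gather*}
Thus $\beta=\eps^{C\Delta}$ for some $C=C(k)$. Since $S$ or some component of $H-S$ is non-empty, we have $n\geq1/\beta$, and hence $\eta^2n\geq\sqrt n\geq\log n$.

Set $\Lambda=(\Delta+1)^{2L+1}$, which bounds the size of every ball of radius $2L+1$ in $H$. As $\lambda\leq\eps^d$ and $D$ is large, we have
\begin{equation}\label{eq:small}
\lambda\leq\frac{\eps^2}{10^5kd\Lambda}\qquad\text{and therefore}\qquad\Lambda\beta+\Delta\theta<\frac{\gamma\lambda\eta}{10}.
\end{equation}
We use the first inequality without further mention when comparing constants.

\subsection*{Hubs}
A \emph{hub} consists of sets $U_0,\dots,U_k\subset V$ and families $\cS_0,\dots,\cS_k$ of vertex sequences of length at most $d$ such that, for all $i\neq j$,
\begin{enumerate}[(H1)]
\item the empty sequence belongs to $\cS_i$,
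\item $|U_i\cap N(Q)|\geq\lambda n$ for every $Q\in\cS_i$, and
\item if $Q\in\cS_i$ has length less than $d$, then $Qu\in\cS_i$ for all but at most $\theta n$ vertices $u\in U_j$.
\end{enumerate}
Here $Qu$ denotes $Q$ with $u$ appended. Given a hub, a set $R\subset V$ is a \emph{reservoir} if $|R|\geq\eta n/5$ and
\begin{enumerate}[(R1)]
\item $|R\sm N(v)|\leq(1-\eps)|R|/k$ for every $v\in V$, and
\item $|R\cap U_i\cap N(Q)|\geq\lambda|R|/2$ for every $i$ and $Q\in\cS_i$.
\end{enumerate}
In particular, $V$ is a reservoir.

\begin{lemma}[Hub]\label{lem:hub}
The graph $G$ has a hub with a reservoir of size $\lceil\eta n/5\rceil$.
\end{lemma}

Fix such a hub. A \emph{partial embedding} $\phi$ is an embedding of an induced subgraph of $H$ into $G$, built one vertex at a time. For a vertex $z$ that is not yet embedded, let $Q_z$ list the images of its embedded neighbours in the order in which they were chosen. For $Z\subset V(H)$, we call $\phi$ \emph{$Z$-safe} if $Q_z\in\cS_{\col(z)}$ for every unembedded $z\in Z$. The empty embedding is $Z$-safe by (H1). Moreover, (H3) has the following consequence.
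\begin{itemize}
\item[$(\ast)$] When we embed a further vertex $x$, all but at most $\Delta\theta n$ images in $U_{\col(x)}$ preserve $Z$-safety. If $x$ has no neighbour in $Z$, then every image does.
\end{itemize}

We need two more lemmata. The first reduces the problem to an almost spanning embedding, and the second provides it.

\begin{lemma}[Absorber]\label{lem:absorber}
Let $R\subset V$ with $|R|\leq\xi n$. There are a union $H_0$ of components of $H-S$ with $|H_0|\leq2\xi n$, a set $Y\subset V(H_0)$ of $\lceil\eta n\rceil$ vertices, and an $S$-safe embedding $\phi$ of $H_0-Y$ into $G-R$ with the following property. If $\phi$ extends to an embedding of $H-Y$ into $G$, then $H\subset G$.
\end{lemma}

\begin{lemma}[Almost spanning embedding]\label{lem:cover}
Let $R$ be a reservoir, and let $V'\subset V\sm R$ with $|V'|\geq(1-3\xi)n$. Let $H'$ be a union of components of $H-S$ with $|H'|\leq|V'|-\eta n/2$. Let $\phi$ be an $S$-safe partial embedding whose domain avoids $S\cup V(H')$ and whose image avoids $V'\cup R$. Then $\phi$ can be extended to $H'$ so that it stays $S$-safe and only vertices within distance $L$ of $S$ are sent to $R$.
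\end{lemma}

These lemmata are proved in \S\ref{sec:hubs}, \S\ref{sec:absorber} and \S\ref{sec:cover}. The overall plan is to embed the components of $H-S$ one after another and $S$ last. The bulk of a component may be placed wherever it is most useful. Over its $L$ layers closest to $S$, the component is then led back to the hub. Hence the components never have to be connected to each other, and safety guarantees that $S$ can be inserted at the end.

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
Let $R$ be the reservoir from Lemma~\ref{lem:hub}, and note that $|R|\leq\eta n/2\leq\xi n$. Obtain $H_0$, $Y$ and $\phi$ from Lemma~\ref{lem:absorber}. Let $H'=H-S-V(H_0)$, and let $V'$ be the set of unused vertices outside $R$. Then
\[
|V'|=n-|R|-|H_0|+|Y|\geq\max\{(1-3\xi)n,\ |H'|+\eta n/2\}.
\]
So we may extend $\phi$ to $H'$ by Lemma~\ref{lem:cover}.

Next, we embed the vertices $z\in S$ into $R$ one at a time, keeping $\phi$ $S$-safe. By (R2), the set $R\cap U_{\col(z)}\cap N(Q_z)$ has at least $\lambda\eta n/10$ vertices. At most $\Lambda\beta n$ of them are used, because all their preimages lie within distance $L$ of $S$. At most $\Delta\theta n$ are excluded by $(\ast)$. By~\eqref{eq:small}, an image for $z$ remains. We have now embedded $H-Y$, and so $H\subset G$ by Lemma~\ref{lem:absorber}.
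\end{proof}

\section{Tools}

We use the following inequality of Hoeffding~\cite{Hoe63}.

\begin{lemma}\label{lem:hoeffding}
Let $A$ be a subset of a finite set $\Omega$, and let $R$ be a uniformly random $m$-subset of $\Omega$. For every $\alpha>0$, the probability that $|R\cap A|/m$ differs from $|A|/|\Omega|$ by at least $\alpha$ is at most $2e^{-2\alpha^2m}$.
\end{lemma}

\subsection*{Counting blow-ups}
A \emph{template} is a graph $F$ together with a probability measure $\mu_a$ on $V$ for each $a\in V(F)$. A \emph{$t$-sample} $T=(T_a)_{a\in V(F)}$ consists of sequences $T_a\in V^t$, where all entries are independent and those of $T_a$ have law $\mu_a$. The sample is \emph{complete} if, for each $ab\in E(F)$, every entry of $T_a$ is adjacent in $G$ to every entry of $T_b$. We write $p_t(F)$ for the probability that a $t$-sample is complete. This is non-increasing in $t$.

For $a\in V(F)$, let $T_{-a}=(T_b)_{b\neq a}$, and let $W_a$ be the common neighbourhood of all entries of the sequences $T_b$ with $ab\in E(F)$. So $W_a$ is determined by $T_{-a}$. The sample $T$ is complete if and only if $T_{-a}$ is complete for $F-a$ and all entries of $T_a$ lie in $W_a$.

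The next lemma is the source of the optimal dependence on $\eps$. In the classical approach to the Erd\H{o}s--Stone theorem, one passes to subsets of the existing clusters when adding a new one, which shrinks them by a factor of about $\eps$. But a new vertex can be expected to have low degree into at most one cluster. We resample that cluster and only halve the others.

\begin{lemma}[Extension]\label{lem:extension}
Let $F'$ arise from a template $F$ by adding a vertex $z$ with measure $\mu_z$ and joining it to a set $I$ of at most $k$ vertices. Suppose that $\mu_z(V\sm N(v))\leq(1-\eps)/|I|$ for all $a\in I$ and $v\in\supp\mu_a$. Then, for every $t\geq1$,
\[
p_t(F')\geq\eps^{5kt^2}p_{2t}(F).
\]
\end{lemma}

\begin{proof}
We may assume that $I\neq\varnothing$ and $p_{2t}(F)>0$. Set $\sigma=\eps/(2k)$. Let $T$ be a $2t$-sample of $F$, and let $v$ be an independent vertex with law $\mu_z$. We write $\Pr^*$ and $\Exp^*$ for probability and expectation conditioned on $T$ being complete.

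For $a\in I$, let $q_a$ be the proportion of entries of $T_a$ that are adjacent to $v$, and let $r_a=\mu_a(N(v)\mid W_a)$. By assumption, $\Exp^*[1-q_a]\leq(1-\eps)/|I|$. Given $T_{-a}$ and completeness, the entries of $T_a$ have law $\mu_a(\,\cdot\mid W_a)$. Hence $\Exp^*[q_a\mid T_{-a},v]=r_a$, and so $\Exp^*[q_a\one_{r_a<\sigma}]\leq\sigma$.

Call $a\in I$ a \emph{pivot} if $r_a\geq\sigma$ and $q_b\geq1/2$ for all $b\in I\sm\{a\}$. If there is no pivot, then
\[
\sum_{a\in I}\big(1-q_a+q_a\one_{r_a<\sigma}\big)\geq1.
\]
Indeed, this is clear if two of the $q_a$ are below $1/2$. Otherwise, some $a$ satisfies $q_b\geq1/2$ for all $b\neq a$. Then $r_a<\sigma$, and the summand of $a$ equals $1$. Taking expectations, we see that a pivot exists with probability at least $\eps-k\sigma=\eps/2$.

By the pigeonhole principle, we can fix $a\in I$ and $t$-sets $P_b\subset[2t]$ for $b\in I\sm\{a\}$ with the following property. Let $Z$ be the set of vertices $u$ with $\mu_a(N(u)\mid W_a)\geq\sigma$ that are adjacent to the entries of $T_b$ in the positions $P_b$ for all $b\in I\sm\{a\}$. Then
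\[
\Exp^*[\mu_z(Z)]={\Pr}^*(v\in Z)\geq\frac{\eps/2}{k4^{kt}}=\sigma4^{-kt}.
\]
Note that $Z$ is determined by $T_{-a}$. (We set $Z=\varnothing$ if $\mu_a(W_a)=0$.)

Now drop the conditioning, and form a $t$-sample of $F'$ as follows. For $b\in I\sm\{a\}$, keep the entries of $T_b$ in the positions $P_b$. For $b\in V(F)\sm I$, keep the first $t$ entries. Draw fresh sequences $T'_a$ and $T'_z$. Let $E$ be the event that $T_{-a}$ is complete. The new sample is complete if $E$ holds, $T_a'$ lies in $W_a$, $T_z'$ lies in $Z$, and all entries of $T_a'$ are adjacent to all entries of $T_z'$.

The edges of $G$ have density at least $\sigma$ with respect to $\mu_a(\,\cdot\mid W_a)\times\mu_z(\,\cdot\mid Z)$. By two applications of Jensen's inequality, $t$ independent vertices from each of these two measures are completely joined with probability at least $\sigma^{t^2}$. Therefore
\begin{align*}
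p_t(F')&\geq\sigma^{t^2}\,\Exp\big[\one_E\,\mu_a(W_a)^t\mu_z(Z)^t\big]
\geq\sigma^{t^2}\,\Exp\big[\one_E\,\mu_a(W_a)^{2t}\mu_z(Z)^t\big]\\
&=\sigma^{t^2}p_{2t}(F)\,\Exp^*\big[\mu_z(Z)^t\big]
\geq(\sigma^24^{-k})^{t^2}p_{2t}(F),
\end{align*}
where the last step uses Jensen's inequality once more. Since $\eps<1/k\leq1/2$, we have $\sigma^24^{-k}\geq\eps^{6+2k}\geq\eps^{5k}$.
\end{proof}

If $F'$ arises from $F$ by at most $j$ such extensions, then iterating the lemma gives
\begin{equation}\label{eq:iterate}
p_t(F')\geq\eps^{5k4^jt^2}p_{2^jt}(F).
\end{equation}

\subsection*{Dependent random choice}
Next, we turn counts of complete blow-ups into embeddings of much larger sparse graphs. The simultaneous choice of all clusters is modelled on the arguments of Kostochka and Sudakov~\cite{KS03} and Lee~\cite{Lee15a,Lee17}. The treatment of exceptional sequences follows Conlon~\cite{Con09} and Fox and Sudakov~\cite{FS09}.

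\begin{lemma}[Dependent random choice]\label{lem:drc}
Let $F$ be a template, let $t,m\geq1$ be integers, and let $\alpha,\zeta\in(0,1)$ satisfy
\[
|F|(m+1)(|F|/\zeta)^m\alpha^t<p_t(F).
\]
Then there are sets $U'_a\subset\supp\mu_a$ and families $\cS'_a$ of sequences of length at most $m$ such that, for every $a\in V(F)$,
\begin{enumerate}[\upshape(i)]
\item the empty sequence belongs to $\cS'_a$,
\item $\mu_a(U'_a\cap N(Q))\geq\alpha$ for every $Q\in\cS'_a$, and
\item $\mu_b(\{u\in U'_b:Qu\notin\cS'_a\})\leq\zeta$ whenever $ab\in E(F)$ and $Q\in\cS'_a$ has length less than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=\sum_a\mu_a$, and let $T$ be a $t$-sample. Call a sequence $Q$ with entries in $N(T_a)$ \emph{poor for $a$} if $\mu_a(W_a\cap N(Q))<\alpha$. Let $X_{a,j}$ be the $\mu^j$-measure of the set of such sequences of length $j$.

Fix $Q\in V^j$. If $T$ is complete and $Q$ is poor for $a$, then all entries of $T_a$ lie in $W_a\cap N(Q)$. This set is determined by $T_{-a}$ and has measure less than $\alpha$. So the event has probability at most $\alpha^t$, and hence $\Exp[X_{a,j}\mid T\text{ complete}]\leq|F|^j\alpha^t/p_t(F)$. By assumption, we can thus fix a complete sample with $\sum_a\sum_{j=0}^m\zeta^{-j}X_{a,j}<1$.

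For sequences $Q$ of length at most $m$ with entries in $N(T_a)$, define recursively
\[
\cost_a(Q)=\one_{Q\text{ is poor for }a}+\frac1\zeta\sum_{u\in N(T_a)}\mu(u)\cost_a(Qu),
\]
where the sum is omitted if $Q$ has length $m$. Set $U'_a=W_a\cap\supp\mu_a$ and $\cS'_a=\{Q:\cost_a(Q)<1\}$. The empty sequence has cost $\sum_j\zeta^{-j}X_{a,j}<1$, which gives~(i). Poor sequences have cost at least $1$, which gives~(ii). If $ab\in E(F)$, then $U'_b\subset N(T_a)$ and $\mu_b\leq\mu$, so~(iii) follows from Markov's inequality.
\end{proof}

We call a template $F$ \emph{flexible} if, for every graph $J$ with $\Delta(J)\leq\Delta$, every homomorphism $\psi\colon J\to F$ and every ordering of $V(J)$, there is a strategy for the following procedure. The vertices $x$ of $J$ are treated in the given order. Depending on the earlier choices, the strategy \emph{offers} a subset of $\supp\mu_{\psi(x)}$ of $\mu_{\psi(x)}$-measure at least $\gamma$, whose vertices are adjacent to the images of all earlier neighbours of $x$. An arbitrary offered vertex is then chosen as the image of $x$.

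\begin{lemma}[Flexibility]\label{lem:flexible}
Every template $F$ with $p_{2\Delta}(F)>(8|F|^2\Delta\gamma)^\Delta$ is flexible.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:drc} with $t=2\Delta$, $m=\Delta$, $\alpha=2\gamma$ and $\zeta=\gamma/\Delta$. This is possible since $|F|(\Delta+1)(4|F|\Delta\gamma)^\Delta\leq(8|F|^2\Delta\gamma)^\Delta$. For each untreated vertex $y$, we keep the sequence $Q_y$ of images of its treated neighbours in $\cS'_{\psi(y)}$. When it is the turn of $x$, offer those $u\in U'_{\psi(x)}\cap N(Q_x)$ for which $Q_yu\in\cS'_{\psi(y)}$ holds for all later neighbours $y$ of $x$. This set has measure at least $\alpha-\Delta\zeta=\gamma$.
\end{proof}

\section{Hubs and connections}\label{sec:hubs}

In this section, we construct the hub and show how to connect to it.

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
Give every vertex of $K_{k+1}$ the uniform measure on $V$. This template arises from the empty one by $k+1$ extensions as in Lemma~\ref{lem:extension}. So $p_{t_0}(K_{k+1})\geq\lambda^{t_0/2}$ by~\eqref{eq:iterate}. As $\theta=\lambda^{9M+12}$ and $t_0/2=(9M+13)d$, we have
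\[
(k+1)(d+1)\Big(\frac{k+1}{\theta}\Big)^d\lambda^{t_0}\leq\big(2(k+1)^2\lambda\big)^d\lambda^{t_0/2}<\lambda^{t_0/2}.
\]
Hence Lemma~\ref{lem:drc}, applied with $t_0,d,\lambda,\theta$ in place of $t,m,\alpha,\zeta$, yields a hub.

Let $R$ be a random set of $\lceil\eta n/5\rceil$ vertices. There are at most $n^{2d}/4$ sets of the form $V\sm N(v)$ or $U_i\cap N(Q)$ with $Q\in\cS_i$. Apply Lemma~\ref{lem:hoeffding} to each of them with $\alpha=\lambda/2$. Since $\lambda^2\eta n/10\geq2d\eta^2n\geq2d\log n$, some choice of $R$ avoids all these deviations. This gives (R2), and also (R1) because $1/k-\eps+\lambda/2\leq(1-\eps)/k$.
\end{proof}

Connections are made along a fixed chain of cliques. Similar chains are used by Wang and Wei~\cite[Claim~4.3]{WW26}, following Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS98}.

\begin{lemma}[Chain]\label{lem:chain}
For each $k\geq2$, there are integers $f$ and $L$, an $f$-vertex graph $F^*$ and ordered $k$-cliques $K^0=(a_1,\dots,a_k),K^1,\dots,K^L=(b_1,\dots,b_k)$ in $F^*$ such that
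\begin{enumerate}[\upshape(i)]
\item $F^*$ arises from the disjoint union of the cliques $K^0$ and $K^L$ by successively adding vertices, each joined to at most $k$ existing vertices,
\item consecutive cliques differ in at most one position, and
\item $a_1$ lies only in $K^0$, while $K^1$ has $a_i$ in position $i$ for all $i\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $j$ that two ordered cliques $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$ that agree in the first $k-j$ positions can be linked as in (ii), using only their own vertices and vertices added as in (i). This is trivial for $j=0$. For $j\geq1$, set $i=k-j+1$. For $m=i+1,\dots,k$, add a vertex $w_m$ joined to the at most $m$ vertices $x_1,\dots,x_i,y_i,w_{i+1},\dots,w_{m-1}$. The cliques
\[
x'=(x_1,\dots,x_i,w_{i+1},\dots,w_k)\quad\text{and}\quad y'=(y_1,\dots,y_i,w_{i+1},\dots,w_k)
\]
differ at most in position $i$. By induction, we can link $x$ to $x'$ and $y'$ to $y$, which completes the step.

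To finish, add a vertex $a_1'$ joined to $a_2,\dots,a_k$, and link $K^1=(a_1',a_2,\dots,a_k)$ to $(b_1,\dots,b_k)$.
\end{proof}

Let $J$ be an induced subgraph of $H-S$. A \emph{height function} is a map $h\colon V(J)\to\{0,\dots,L\}$ whose values on adjacent vertices differ by at most $1$. We define $\psi_h(x)$ as the vertex in position $\col(x)$ of $K^{h(x)}$. By~(ii), the ends of any edge of $J$ are sent to different positions of a common clique. So $\psi_h$ is a homomorphism from $J$ to $F^*$.

A \emph{target} is a sequence $(\nu_1,\dots,\nu_k)$ of probability measures on $V$ such that
\[
\nu_j(V\sm N(v))\leq\frac{1-\eps}{j-1}\qquad\text{for all }1\leq i<j\leq k\text{ and }v\in\supp\nu_i.
\]
Importantly, $\nu_1$ may be concentrated on very few vertices.

\begin{lemma}[Connecting]\label{lem:connecting}
Let $R$ be a reservoir, $(\nu_1,\dots,\nu_k)$ a target and $\pi$ a permutation of $[k]$. For $i\in[k]$, give $a_{\pi(i)}$ the measure $\nu_i$, and give $b_i$ the uniform measure on $R\cap U_i$. Give all other vertices of $F^*$ the uniform measure on $R$. Then $F^*$ is flexible.
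\end{lemma}

\begin{proof}
Set $t=2^{f+1}\Delta$, so that $kt\leq d$. Expose a $t$-sample of the clique $K^L$ one entry at a time. For $i\in[k]$, let $Q_i$ list the entries exposed so far for the vertices $b_j$ with $j\neq i$. Call an entry for $b_i$ \emph{good} if it lies in $N(Q_i)$ and keeps $Q_j$ in $\cS_j$ for all $j\in[k]\sm\{i\}$. If all previous entries were good, then by (R2) and (H3) there are at least $\lambda|R|/2-k\theta n\geq\lambda|R|/4$ good choices in $R\cap U_i$. Hence $p_t(K^L)\geq(\lambda/4)^{kt}\geq\lambda^{2kt}$.

Now add $a_{\pi(1)},\dots,a_{\pi(k)}$ in this order, followed by the remaining vertices of $F^*$ as in Lemma~\ref{lem:chain}(i). By the definition of a target and by (R1), each step satisfies the assumptions of Lemma~\ref{lem:extension}. Using~\eqref{eq:iterate} and $\lambda\leq\eps^\Delta$, we get
\[
p_{2\Delta}(F^*)\geq\eps^{20k4^f\Delta^2}\lambda^{2kt}\geq\lambda^{24k4^f\Delta}=(\gamma/\lambda)^\Delta.
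\]
Since $1/\lambda\geq2^d>8f^2\Delta$, we conclude by Lemma~\ref{lem:flexible}.
\end{proof}

\section{Absorbers}\label{sec:absorber}

Here we prove Lemma~\ref{lem:absorber}. We follow the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}, with absorbers that switch single vertices as in the work of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP20}. An unembedded vertex $y$ will take over the image of a vertex $w$, which in turn moves to an unused vertex $v$. To provide many such $w$ for every pair $(y,v)$, we use a potential in the style of Erd\H{o}s and Selfridge~\cite{ES73}.

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
Choose a union $H_0$ of components of $H-S$ with $\xi n\leq|H_0|\leq2\xi n$. After permuting the colours $1,\dots,k$ and the indices of the hub simultaneously, we may assume that $H_0$ has at least $\xi n/k$ vertices of colour $1$. Set $\ell=\lceil\eta n\rceil$ and $m=\lceil12\ell/\gamma^2\rceil$. Then
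\[
\ell+m\leq28\lambda^2\xi n\leq\frac{\xi n/k-\Lambda\beta n}{\Lambda}.
\]
So we can greedily select a set $X$ of $\ell+m$ vertices of colour $1$ in $H_0$ that have distance more than $L$ from $S$ and more than $2L+1$ from each other. Let $Y\subset X$ have size $\ell$.

For $x\in X$, let $B_x\subset V(H_0)$ be the ball of radius $L$ around $x$ in $H$. These balls are disjoint and have no edges between them. Let $Z$ consist of $S$ and the vertices of $H_0$ outside the balls. Once the neighbours of $x$ are embedded, we write $\Gamma_x=N(\phi(N_H(x)))$ for the set of its possible images.

\begin{claim}\label{cla:ball}
Let $x\in X$, and let $\phi$ be a $Z$-safe partial embedding into $G-R$ whose domain lies in the balls other than $B_x$. Let $u\in V$, and let $\nu$ be a probability measure on $V$. Then $\phi$ extends to $B_x\sm\{x\}$, staying $Z$-safe and using no new vertex in $R\cup\{u\}$, so that $u\in\Gamma_x$ and $\nu(\Gamma_x)\geq\gamma$.
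\end{claim}

\begin{proofclaim}
Let $\nu_1=\nu$, and let $\nu_2,\dots,\nu_k$ be uniform on $N(u)$. This is a target, because every $v\in V$ satisfies
\[
\frac{|N(u)\sm N(v)|}{|N(u)|}\leq\frac{1/k-\eps}{1-1/k}\leq\frac{1-\eps}{k-1}.
\]
Apply Lemma~\ref{lem:connecting} with the reservoir $V$ and the identity permutation. We use flexibility for $H[B_x]$ and $\psi_h$, where $h(y)=\dist_H(x,y)$, with an ordering in which $x$ comes last. By Lemma~\ref{lem:chain}(iii), only $x$ is sent to $a_1$, and the neighbours of $x$ are sent to $a_2,\dots,a_k$. So these neighbours are embedded in $N(u)$. A vertex $y$ with a neighbour in $Z$ has height $L$, so it is offered a subset of $U_{\col(y)}$.

For each $y\neq x$, the measure of $\psi_h(y)$ is uniform on a set of at least $\lambda n$ vertices. Hence at least $\gamma\lambda n$ vertices are offered. We have to avoid the used vertices, the set $R\cup\{u\}$ and the vertices excluded by $(\ast)$. These are at most $5\xi n<\gamma\lambda n$ vertices, so $y$ can be embedded. Finally, the set offered to $x$ lies in $\Gamma_x$ and has $\nu$-measure at least $\gamma$.
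\end{proofclaim}

We first apply the claim to each $y\in Y$, with arbitrary $u$ and uniform $\nu$. This gives $|\Gamma_y|\geq\gamma n$. The vertices of $Y$ stay unembedded.

Next, we embed the balls $B_w$ with $w\in X\sm Y$ in turn. Say that $w$ \emph{serves} $(y,v)\in Y\times V$ if $\phi(w)\in\Gamma_y$ and $v\in\Gamma_w$. Let $s(y,v)$ count the vertices that serve $(y,v)$ so far, and let
\[
\Phi=\sum_{(y,v)\in Y\times V}2^{-s(y,v)}.
\]
To treat the next vertex $w$, consider a random pair $(y,v)$ drawn with probability $2^{-s(y,v)}/\Phi$. Each $\Gamma_y$ has at least $\gamma n-3\xi n\geq\gamma n/2$ unused vertices outside $R$. By averaging, some unused $u\notin R$ satisfies $\Pr(u\in\Gamma_y)\geq\gamma/2$. Let $\nu$ be the law of $v$ conditioned on $u\in\Gamma_y$. Apply Claim~\ref{cla:ball} to $w$, $u$ and $\nu$, and then set $\phi(w)=u$.

Now $w$ serves the random pair with probability at least $\gamma^2/2$. So this step multiplies $\Phi$ by at most $1-\gamma^2/4$. As $\ell\geq\log n$, after all $m$ steps we have
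\[
\Phi\leq n^2e^{-\gamma^2m/4}\leq n^2e^{-3\ell}\leq2^{-\ell}.
\]
Thus every pair is served by at least $\ell$ vertices.

Lastly, we embed each $z\in Z\sm S$ into $U_{\col(z)}\cap N(Q_z)$, avoiding $R$ and preserving $Z$-safety. This is possible by (H2) and $(\ast)$, since at most $5\xi n<\lambda n$ vertices are excluded. We obtain an $S$-safe embedding $\phi$ of $H_0-Y$ into $G-R$.

Suppose that $\phi$ extends to $H-Y$. Exactly $\ell$ vertices of $G$ are then unused, and we denote them by $v_y$ for $y\in Y$. Greedily choose distinct vertices $w_y\in X\sm Y$ such that $w_y$ serves $(y,v_y)$. Send $y$ to $\phi(w_y)$, and move $w_y$ to $v_y$. Since $X$ is independent, the neighbours of these vertices keep their images. So the result is an embedding of $H$.
\end{proof}

\section{Almost spanning embeddings}\label{sec:cover}

It remains to prove Lemma~\ref{lem:cover}. We want the set of unused vertices to inherit the minimum degree condition, up to a few exceptional vertices. To this end, we record the deviations of all degrees in one vector. Each component is placed so that this vector hardly grows, as in Blackwell's approachability theorem~\cite{Bla56}. This amounts to covering vertices of about average weight or more, for a given weight function. A suitable target can be read off from the order of the weights.

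\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Set $\kappa=\eta^4$. For $v\in V$, let
\[
\rho_v=\frac{|V'\sm N(v)|}{|V'|}\leq\frac{1/k-\eps}{1-3\xi}\leq\frac1k-0.9\eps.
\]
Equip $\mathbb R^V$ with the inner product $\langle x,y\rangle=\frac1n\sum_vx_vy_v$. For $u\in V'$, define $g(u)\in\mathbb R^V$ by $g(u)_v=\one_{u\notin N(v)}-\rho_v$. For $W\subset V'$, let $g(W)=\sum_{u\in W}g(u)$. Then $\|g(u)\|\leq1$, $g(V')=0$ and $g(W)_v=|W\sm N(v)|-\rho_v|W|$.

We embed the components of $H'$ into $V'\cup R$ one after another. We keep $\phi$ $S$-safe and send only vertices within distance $L$ of $S$ to $R$. In addition, we ensure that the set $W$ of unused vertices of $V'$ satisfies
\begin{equation}\label{eq:invariant}
\|g(W)\|^2\leq\kappa^2n\,|V'\sm W|
\end{equation}
after each component. This holds initially.

Let $J$ be the next component, and note that $m=|W|\geq\eta n/2$. By~\eqref{eq:invariant}, we have $\|g(W)\|\leq\kappa n$. Hence the set $B=\{v\in V:g(W)_v>\eps m/10\}$ satisfies
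\[
|B|\leq\frac{100\kappa^2n^3}{\eps^2m^2}\leq\frac{800\kappa^2m}{\eps^2\eta^3}\leq\frac{\kappa m}{16}.
\]
For $u\in W$, define the weight $\omega(u)=\langle g(W),g(u)\rangle$. Then $|\omega(u)|\leq\kappa n$ and $\sum_{u\in W}\omega(u)=\|g(W)\|^2\geq0$.

\begin{claim}\label{cla:target}
There are sets $A_1,\dots,A_k\subset W$ of size at least $\kappa m/16$ and reals $\tau_1\geq\dots\geq\tau_k$ such that the uniform measures on $A_1,\dots,A_k$ form a target, $\omega\geq\tau_i$ on $A_i$ for each $i$, and $\frac1k\sum_i\tau_i\geq-\kappa^2n/4$.
\end{claim}

\begin{proofclaim}
List $W$ as $u_1,\dots,u_m$ by non-increasing weight. Set $t_1=\kappa m/8$ and $t_i=(i-1)m/k$ for $2\leq i\leq k$. Define
\[
A_i=\{u_1,\dots,u_{\lceil t_i\rceil}\}\sm B\qquad\text{and}\qquad\tau_i=\omega(u_{\lceil t_i\rceil}).
\]
Then $\tau_1\geq\dots\geq\tau_k$, $\omega\geq\tau_i$ on $A_i$, and $|A_i|\geq t_i-\kappa m/16\geq\kappa m/16$. For $j\geq2$, we also have $|A_j|\geq(1-0.6\eps)(j-1)m/k$. So every $v\notin B$ satisfies
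\[
|A_j\sm N(v)|\leq|W\sm N(v)|\leq\Big(\frac1k-0.8\eps\Big)m\leq(1-1.6\eps)\frac mk\leq\frac{1-\eps}{j-1}|A_j|.
\]
Hence the uniform measures form a target.

The step function $x\mapsto\omega(u_{\lceil x\rceil})$ on $(0,m]$ has non-negative integral. On the interval $((i-1)m/k,im/k]$ it is at most $\tau_i$, except on $(0,t_1]$, where it is at most $\tau_1+2\kappa n$. So $0\leq\frac mk\sum_i\tau_i+2\kappa nt_1$, which gives the last inequality.
\end{proofclaim}

Consider the height function $h(x)=\max\{0,L+1-\dist_H(x,S)\}$ on $J$. Call $x\in V(J)$ \emph{inner} if $\psi_h(x)\in K^0$. Neighbours of $S$ have height $L$, so they are not inner. All vertices that are not inner have positive height, so they lie within distance $L$ of $S$.

Choose a permutation $\pi$ such that the numbers $n_i=|\psi_h^{-1}(a_{\pi(i)})|$ satisfy $n_1\geq\dots\geq n_k$. Apply Lemma~\ref{lem:connecting} with $R$, $\pi$ and the target from Claim~\ref{cla:target}. We embed $J$ in any order, using flexibility for $\psi_h$.

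An inner vertex is offered at least $\gamma\kappa m/16>\beta n\geq|J|$ vertices of $W$, so one of them is still unused. Any other vertex $x$ is offered at least $\gamma\lambda|R|/2\geq\gamma\lambda\eta n/10$ vertices of $R$, and these lie in $U_{\col(x)}$ if $x$ has a neighbour in $S$. At most $\Lambda\beta n$ of them are used, and at most $\Delta\theta n$ are excluded by $(\ast)$. By~\eqref{eq:small}, we can embed $x$ and preserve $S$-safety.

Let $P\subset W$ be the image of the inner vertices. Since both $(n_i)$ and $(\tau_i)$ are non-increasing, Chebyshev's sum inequality gives
\[
\langle g(W),g(P)\rangle=\sum_{u\in P}\omega(u)\geq\sum_in_i\tau_i\geq\frac{|P|}k\sum_i\tau_i\geq-\frac{\kappa^2n|P|}4.
\]
Moreover, $\|g(P)\|\leq|P|\leq\beta n\leq\kappa^2n/2$. It follows that
\[
\|g(W\sm P)\|^2=\|g(W)\|^2-2\langle g(W),g(P)\rangle+\|g(P)\|^2\leq\|g(W)\|^2+\kappa^2n|P|.
\]
So~\eqref{eq:invariant} holds for the new set $W\sm P$ of unused vertices, and we can proceed to the next component.
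\end{proof}

\appendix

\section{Optimality of the bandwidth}

We prove Proposition~\ref{pro:lower}. The partition of the host graph and the argument with heavy clusters are adapted from Wang and Wei~\cite[Proposition~1.4]{WW26}. The idea of playing a random sparse graph against a blow-up of a small pseudorandom graph is due to Graham, R\"odl and Ruci\'nski~\cite{GRR00}. The constants of \S\ref{sec:main} are no longer in use.

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
Choose a prime $q$ with $1/(4k\eps)\leq q\leq1/(2k\eps)$. As $\eps$ is small, we have $q\geq\max\{\eps^{-1/2},16^k,3600\}$. Set $m=\lfloor\Delta/(2k)\rfloor$ and $j=\lfloor m/(96k)\rfloor$. As $\Delta$ is large, we have $m\geq64k^3$ and $j\geq4$. Let $s$ be a sufficiently large multiple of $k$, and define
\[
n=q^{2j}s,\qquad a=q^{j+1}s,\qquad b=2ka.
\]

The graph $G$ has parts $V_1,\dots,V_k$ of size $n/k$. Its vertices carry labels from $\mathbb F_q^{2j}$, with each label appearing $s/k$ times in each part. Call a pair of vertices \emph{restricted} if both lie in the same part $V_i$ with $i\geq3$, or if one lies in $V_1$ and the other in $V_2$. All unrestricted pairs are edges. A restricted pair is an edge if and only if its labels are orthogonal. Then
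\[
\delta(G)\geq n-1-(1-1/q)n/k\geq(1-1/k+\eps)n.
\]

\begin{claim}\label{cla:guest}
There is a bipartite graph $B$ with two classes of size $b$ and maximum degree at most $m$ that has the following property. Let $X$ and $Y$ be $a$-sets in opposite classes, labelled by $\mathbb F_q^{2j}$ so that each label appears at most $s$ times in each of them. Then some edge between $X$ and $Y$ joins two non-orthogonal labels.
\end{claim}

\begin{proofclaim}
First, we count orthogonal pairs in a fixed labelled pair $(X,Y)$. Let $f_X,f_Y\colon\mathbb F_q^{2j}\to[0,1]$ be the multiplicities of the labels divided by $s$. Both functions have sum $w=q^{j+1}$ and Euclidean norm at most $\sqrt w$. For non-zero $\alpha\in\mathbb F_q$, the matrix $(e^{2\pi\mathrm i\alpha x\cdot y/q})_{x,y}$ is $q^j$ times a unitary matrix. Averaging over all $\alpha\in\mathbb F_q$ gives
\[
\sum_{x\cdot y=0}f_X(x)f_Y(y)\leq w^2/q+q^jw=2w^2/q.
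\]
So at most $2a^2/q$ pairs in $X\times Y$ have orthogonal labels.

Let $B$ be the union of $m$ independent, uniformly random perfect matchings, whose edges we count with multiplicity. Fix $X$ and $Y$. By Lemma~\ref{lem:hoeffding}, a given matching has fewer than $a/(4k)$ edges between them with probability at most $2e^{-a/(8k^2)}$. So this happens for at least half of the matchings with probability at most $4^me^{-ma/(16k^2)}\leq4^me^{-4ka}$. There are at most $4^b=16^{ka}$ choices of $(X,Y)$. Hence, with probability tending to $1$ as $s\to\infty$, every such pair spans at least $h=\lceil ma/(8k)\rceil$ edges.

Now also fix a labelling. A random perfect matching contains $i\leq b$ given edges with probability at most $(b-i)!/b!\leq(e/b)^i$. So the probability that at least $h$ edges between $X$ and $Y$ join orthogonal labels is at most
\[
\Big(\frac{2ema^2}{qh}\Big)^h\Big(\frac eb\Big)^h\leq\Big(\frac{8e^2}q\Big)^h\leq q^{-h/2}\leq q^{-6ja}.
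\]
There are at most $16^{ka}q^{4ja}\leq q^{5ja}$ labelled pairs $(X,Y)$, and the claim follows by a union bound.
\end{proofclaim}

Let $H$ consist of clusters $X_1,\dots,X_\ell$ of size $b$, where $\ell=\lfloor n/b\rfloor\geq k$, and $n-\ell b$ isolated vertices. Place a copy of $B$ between $X_i$ and $X_{i'}$ whenever $0<i'-i<k$. Then $H$ is $k$-colourable and $\Delta(H)\leq2km\leq\Delta$. Its bandwidth is at most
\[
kb=2k^2q^{1-j}n\leq q^{2-j}n\leq\eps^{(j-2)/2}n\leq\eps^{c\Delta}n
\]
for some $c=c(k)>0$.

Suppose that $H$ embeds into $G$. Call a cluster \emph{$i$-heavy} if at least $a$ of its vertices are sent to $V_i$. Every cluster is $i$-heavy for some $i$. Consider a \emph{window} of $k$ consecutive clusters. By Claim~\ref{cla:guest}, it contains at most one $i$-heavy cluster for each $i\geq3$. So at least two of its clusters are $1$-heavy or $2$-heavy. Again by the claim, it does not contain a $1$-heavy cluster and a different $2$-heavy cluster. Hence there is $i\in\{1,2\}$ such that the window has at least two $i$-heavy clusters and no $(3-i)$-heavy cluster.

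Consecutive windows share $k-1$ clusters, so $i$ is the same for all windows, say $i=1$. Then no cluster is $2$-heavy. Since the embedding is surjective, we obtain $|V_2|\leq\ell a+b\leq n/(2k)+b<n/k$, a contradiction.
\end{proof}

\end{document}
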